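\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\Huno}{\mathcal H^1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\weakstar}{\stackrel{\star}{\rightharpoonup}}
\newcommand{\flacon}{\stackrel{\mathrm{flat}}{\to}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\emph{#1}}}

\title[Dipoles without the ball construction]{Topological singularities in two dimensions: A $\Gamma$-convergence analysis of dipoles without the ball construction}
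\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Luca and Ponsiglione computed the $\Gamma$-limit of the core radius and Ginzburg-Landau energies, in the $|\log\e|$ regime, for a convergence that detects clusters of dipoles at every scale $\e^s$, $0<s<1$. We give a short, self-contained proof of their compactness and $\Gamma$-convergence results for both models. The ball construction and the analysis of the level sets of the modulus are replaced by one application of Plancherel's theorem: the Dirichlet energy controls, with the sharp constant, the squared degrees on the cells of a square grid, averaged over all translations, rotations and dilations of the grid.

\vskip .3truecm \noindent Keywords: Ginzburg-Landau Model, Topological Singularities, $\Gamma$-convergence.
\vskip.1truecm \noindent Mathematics Subject Classification: 35Q56, 49J45, 58K45.
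\end{abstract}
\maketitle

\section*{Introduction}
Let $\Om\subset\R^2$ be a bounded open set with Lipschitz boundary. We study two models in which a point singularity of unit degree costs about $\pi|\log\e|$. The first is the Ginzburg-Landau functional
\begin{equation}\label{GL}
GL_\e(u):=\int_\Om \frac12|\nabla u|^2+\frac1{\e^2}W(|u|)\ud x,\qquad u\in H^1(\Om;\R^2).
\end{equation}
The potential $W:[0,+\infty)\to[0,+\infty)$ is continuous, vanishes exactly at $1$, and satisfies
$$
\liminf_{t\to1}\frac{W(t)}{(1-t)^2}>0,\qquad \liminf_{t\to\infty}W(t)>0.
$$
Its minimizers were analyzed in \cite{BBH}. For general maps, the sharp lower bound was obtained by Sandier \cite{S} and Jerrard \cite{J} by growing and merging balls. Compactness of the Jacobians $Ju$ and $\Gamma$-convergence were proved in \cite{JS,ABO}; see \cite{AP} for short proofs and \cite{JSp} for quantitative estimates.

The second model is the \emph{core radius approach} (see \cite{P}). Write $X(\Om)$ for the set of finite sums $\mu=\sum_i z_i\delta_{x_i}$ with $z_i\in\Z$ and $x_i\in\Om$. Such a measure belongs to $X_\e(\Om)$ if the points of its support are at distance at least $4\e$ from one another and at least $2\e$ from $\partial\Om$. In this case we remove the \emph{cores} $\overline B_\e(x_i)$, $x_i\in\supp\mu$, from $\Om$, call $\Om_\e(\mu)$ what is left, and set
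\begin{equation}\label{cra}
\E_\e(\mu):=\min_{v\in\AS_\e(\mu)}\frac12\int_{\Om_\e(\mu)}|\nabla v|^2\ud x.
\end{equation}
Here $\AS_\e(\mu)$ consists of the maps $v\in H^1(\Om_\e(\mu);\mathcal S^1)$ having degree $\mu(\{x_i\})$ on each $\partial B_\e(x_i)$.

A dipole of length $\e^t$ costs about $2\pi(1-t)|\log\e|$, yet it disappears in the flat limit $\mu$ of the vorticity. De Luca and Ponsiglione \cite{DP} recovered it by mollifying the vorticity at scale $\e^s$ and then taking the absolute value. They proved that the resulting densities converge, along a subsequence, to a nondecreasing step function $s\mapsto\nu^s=|\mu|+2\xi^s_{\rm def}$ with values in $X(\Om)$, and that both energies, divided by $|\log\e|$, $\Gamma$-converge to
$$
\pi\int_0^1\nu^s(\Om)\ud s.
$$
These results are \cite[Theorems 3.1 and 4.1]{DP}, and they are Theorems \ref{thm:cra} and \ref{thm:GL} below. The proof in \cite{DP}, which is the only one we know of, follows the ball construction through all scales. For $GL_\e$ it also uses the coarea formula, a covering of each sublevel set of $|u|$, and a modified Jacobian for each level. The mollifications at the scales given by $\e$ and by the total radius of the balls must then be compared.

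Our proof needs none of these tools. In particular, the auxiliary result on families of balls \cite[Theorem 2.3]{DP} is bypassed, and we do not reprove it. We start from the inequality (Lemma \ref{lem:planch})
\begin{equation}\label{intro}
\pi\int_0^\infty \operatorname*{mean}_{\text{grids $\G$ of side } r}\ \sum_{Q\in\G}\Big(\frac1{2\pi}\int_{\partial Q}h\cdot\tau\ud\Huno\Big)^2\,\frac{\mathrm dr}{r}\le\frac12\int_{\R^2}|h|^2\ud x,
\end{equation}
valid for every $h\in L^2(\R^2;\R^2)$. When $h$ is the current of the order parameter, the terms in brackets are, up to a small error, the degrees $d_Q$ on the cells. As $|d_Q|\le d_Q^2$, in any range of scales there is a grid on which the vorticity reduces to a bounded number of unit charges, and the bound is sharp. This gives compactness and the lower bound at once. The structure of $\nu^s$ is then read off from the mutual distances of finitely many points. Each model enters this argument only through an estimate on the boundary of a single square.

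Several ingredients have a history. Inequality \eqref{intro} is a variant of the decomposition of the Coulomb energy due to Fefferman and de la Llave \cite{FL} (see also \cite{HS}). Fourier averages over rotated and dilated copies of a set appear in Beck's work on discrepancy \cite{Be}, and averages over tilings in \cite{GS}. Alberti, Baldo and Orlandi \cite{ABO} approximate Jacobians by degrees on a grid chosen by averaging; their lower bound relies on the estimates of \cite{J,S}. Conti, Garroni and M\"uller \cite{CGM} split a nonlocal dislocation energy into scales, select a good scale, and use integrality to pass from a quadratic bound to a bound on the mass. Our estimate of $|u|$ on a square is the usual Modica-Mortola argument, applied on circles in \cite{J}. The recovery sequence is essentially the one of \cite{DP}, and its energy is computed as in \cite{BBH}. The contribution of this note is the use of \eqref{intro} in place of the ball construction, and the proof that results from it.

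\section{Notations and preliminary results}
We fix a sequence $\e_n\to0$. Discarding finitely many terms, we assume that $\e_n<1$ and $L_n:=|\log\e_n|\ge2$. All measures on $\Om$ are finite, and functions in $L^1$ are regarded as measures. Measures, vector fields and test functions on $\Om$ are extended by zero to $\R^2$. Constants $C$ do not depend on $n$.

\subsection{Weak star and flat convergence}
The symbol $\weakstar$ denotes convergence against test functions in $C_c(\Om)$. The flat norm is the dual norm of $C^{0,1}_c(\Om)$, normed by $\sup|\psi|+\Lip\psi$, and $\flacon$ is the corresponding convergence. We also use a flat norm at scale $\eta>0$:
$$
\|\alpha\|_\eta:=\sup\big\{\langle\alpha,\psi\rangle:\ \psi\in C^{0,1}_c(\Om),\ |\psi|\le1,\ \Lip\psi\le1/\eta\big\}.
$$
It is nonincreasing in $\eta$, and $\|\alpha\|_{\rm flat}\le\|\alpha\|_1$.

\subsection{Jacobian, current and degree}
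For an $H^1$ map $u$ with values in $\R^2\simeq\mathbb C$, let $Ju:=\det\nabla u$ and $j(u):=u_1\nabla u_2-u_2\nabla u_1$. Then $|Ju|\le\frac12|\nabla u|^2$, $|j(u)|\le|u||\nabla u|$ and $\operatorname{curl}j(u)=2Ju$.

By Fubini's theorem and smooth approximation, for almost every translate $Q$ of a given square with closure in $\Om$, a map $u\in H^1(\Om;\R^2)$ restricts to an $H^1$ function on $\partial Q$, and
\begin{equation}\label{stokes}
2\int_QJu\ud x=\int_{\partial Q}j(u)\cdot\tau\ud\Huno ,
\end{equation}
where $\tau$ is the counterclockwise unit tangent. If $u\neq0$ on $\partial Q$, then locally on $\partial Q$ we have $u=|u|e^{i\vartheta}$, with $j(u)\cdot\tau=|u|^2\vartheta'$ and $\int_{\partial Q}\vartheta'=2\pi\deg(u,\partial Q)\in2\pi\Z$. The same holds on circles. An $\mathcal S^1$-valued $H^1$ map has zero Jacobian. If it is defined on a disc or a square with finitely many circular holes, its degree on the outer boundary is the sum of its degrees around the holes (see \cite{BN} for the degree of $H^{1/2}$ traces).

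\subsection{Mollifiers}
Fix a nonnegative radial function $\rho\in C_c^\infty(B_1(0))$ with integral $1$, and let $\rho_\eta:=\eta^{-2}\rho(\cdot/\eta)$. For a sequence of measures $\alpha_n$ and $s\in(0,1)$ we write $\alpha_n^s:=\alpha_n*\rho_{\e_n^s}$.

\begin{lemma}\label{lem:transfer}
Let $\sigma\in(0,1)$ and $\|\alpha_n-\beta_n\|_{\e_n^\sigma}\to0$. Then $\alpha_n-\beta_n\flacon0$ and, for every $s\in(0,\sigma]$, both $\alpha_n^s-\beta_n^s$ and $|\alpha_n^s|-|\beta_n^s|$ tend to $0$ in $L^1_{\rm loc}(\Om)$.
\end{lemma}
\begin{proof}
Let $U\subset\subset\Om$ be open and $\eta<\dist(U,\partial\Om)$. If $\f\in C_c(U)$ and $|\f|\le1$, then $\f*\rho_\eta$ has compact support in $\Om$, is bounded by $1$, and has Lipschitz constant at most $\|\nabla\rho\|_{L^1}/\eta$. Hence $\|\alpha*\rho_\eta\|_{L^1(U)}\le C\|\alpha\|_\eta$ for every measure $\alpha$. All the claims now follow from the monotonicity of $\|\cdot\|_\eta$.
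\end{proof}

\subsection{Vorticity densities}
A \emph{profile} over $\mu\in X(\Om)$ is a family $\nu=\{\nu^s\}_{s\in[0,1)}$, together with a finite or infinite set $S=\{0=s_0<s_1<\ldots\}$ with $\sup S=1$, such that:
\begin{itemize}
\item $\nu^s=|\mu|+2\xi^s_{\rm def}$, where $\xi^s_{\rm def}\in X(\Om)$ and $\xi^s_{\rm def}\ge0$;
\item $s\mapsto\nu^s$ is nondecreasing, and constant on each $[s_{k-1},s_k)$.
\end{itemize}
Its energy is
$$
I(\nu):=\pi\sum_{k\ge1}(s_k-s_{k-1})\,\nu^{s_{k-1}}(\Om)=\pi\int_0^1\nu^s(\Om)\ud s.
$$
We write $\mu_n\to(\mu,\nu)$ if
\begin{enumerate}
\item $\mu_n\flacon\mu$, and $\mu_n^s\weakstar\mu$ for all $s\in(0,1)$;
\item $|\mu_n^s|\weakstar\nu^s$ for all $s\in(0,1)$ at which $\nu$ does not jump, and in particular for all $s\in(0,1)\setminus S$.
\end{enumerate}

\section{Grid construction}
Let $Q_0:=[0,1)^2$ and let $R_\theta$ be the rotation by the angle $\theta$. For $r>0$, $\theta\in[0,2\pi)$ and $y\in Q_0$, consider the grid
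$$
\G(r,\theta,y):=\{rR_\theta(Q_0+y+k):k\in\Z^2\}.
$$
If $f$ assigns a nonnegative number to each square, the mean of its sum over the grids of side $r$ is
\begin{equation}\label{mean}
\M_r[f]:=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{Q_0}\sum_{Q\in\G(r,\theta,y)}f(Q)\ud y\ud\theta
=\frac1{2\pi r^2}\int_0^{2\pi}\!\!\int_{\R^2}f(x+rR_\theta Q_0)\ud x\ud\theta .
\end{equation}
For $h\in L^2(\R^2;\R^2)$, the circulation
$$
c_h(Q):=\frac1{2\pi}\int_{\partial Q}h\cdot\tau\ud\Huno
$$
is defined for almost every translate of any square.

\begin{lemma}\label{lem:planch}
For every $h\in L^2(\R^2;\R^2)$,
$$
\pi\int_0^\infty\M_r[c_h^2]\,\frac{\mathrm dr}r\le\frac12\|h\|_{L^2}^2.
$$
\end{lemma}
\begin{proof}
We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\ud x$ and let $\chi$ be the characteristic function of $Q_0$. Set $K:=rR_\theta Q_0$. Up to a sign and a reflection, $x\mapsto c_h(x+K)$ is the convolution of $h$ with the finite vector measure $\frac1{2\pi}\nabla^\perp\mathbf 1_K$. The Fourier transform of this measure has modulus $r^2|\xi|\,|\hat\chi(rR_{-\theta}\xi)|$. So \eqref{mean} and Plancherel's theorem give
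$$
\M_r[c_h^2]\le\int_{\R^2}|\hat h(\xi)|^2\,\frac1{2\pi}\int_0^{2\pi}r^2|\xi|^2\,|\hat\chi(rR_{-\theta}\xi)|^2\ud\theta\ud\xi .
$$
For $\xi\ne0$, polar coordinates show that
$$
\int_0^\infty\!\!\int_0^{2\pi}r^2|\xi|^2\,|\hat\chi(rR_{-\theta}\xi)|^2\ud\theta\,\frac{\mathrm dr}r=\|\hat\chi\|_{L^2}^2=1 .
$$
Integrating the previous inequality in $\mathrm dr/r$ proves the lemma.
\end{proof}

We now isolate the property shared by the two models. Let $\mu$ be a measure on $\Om$, let $h\in L^2(\Om;\R^2)$ and $0\le g\in L^1(\Om)$, and put
$$
e(Q):=\e\int_{\partial Q}g\ud\Huno .
$$
The triple $(\mu,h,g)$ is \emph{$\e$-quantized} if the following holds for almost every translate $Q$ of each square of side $r\ge\e$: whenever $\overline Q\subset\Om$ and $e(Q)<1$, there is $d_Q\in\Z$ with
\begin{equation}\label{quant}
|\mu(Q)-d_Q|+|c_h(Q)-d_Q|\le e(Q).
\end{equation}
A sequence $(\mu_n,h_n,g_n)$ is \emph{admissible} if its $n$-th term is $\e_n$-quantized and
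\begin{equation}\label{bound}
|\mu_n|(\Om)+\|h_n\|_{L^2}^2+\|g_n\|_{L^1}\le CL_n .
\end{equation}
For such a sequence we set $A_n(t):=\M_{\e_n^t}[c_{h_n}^2]$. With the change of variable $r=\e_n^t$, Lemma \ref{lem:planch} yields
\begin{equation}\label{An}
\pi\int_0^1A_n(t)\ud t\le\frac{\|h_n\|_{L^2}^2}{2L_n}\le C .
\end{equation}

\begin{proposition}\label{prop:grid}
Let $(\mu_n,h_n,g_n)$ be admissible and let $0<\sigma<a<b<1$. Then there are $m_n\in X(\Om)$ such that
$$
|m_n|(\Om)\le\frac1{b-a}\int_a^bA_n(t)\ud t+o(1)\qquad\text{and}\qquad\|\mu_n-m_n\|_{\e_n^\sigma}\to0 .
$$
In particular, $|m_n|(\Om)$ is bounded.
\end{proposition}
\begin{proof}
Write $c_n$ and $e_n$ for the functions $c_h$ and $e$ of the $n$-th triple. By \eqref{mean} and \eqref{bound}, for $r\ge\e_n^b$,
$$
L_n\,\M_r[e_n]=\frac{4\e_nL_n}r\|g_n\|_{L^1}\le C\e_n^{1-b}L_n^2\to0 .
$$
By the mean value principle we can choose first $t\in(a,b)$ and $\theta$, and then $y$, so that the grid $\G_n:=\G(\e_n^t,\theta,y)$ satisfies
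\begin{equation}\label{good}
\sum_{Q\in\G_n}\big(c_n(Q)^2+L_ne_n(Q)\big)\le\frac1{b-a}\int_a^bA_n+o(1)\le C .
\end{equation}
Since $y$ can be taken outside any null set, we may assume that no square of $\G_n$ is exceptional for \eqref{quant}. By \eqref{good}, $\sum_Qe_n(Q)\le C/L_n<1$ for large $n$. Thus \eqref{quant} applies to every square of $\G_n':=\{Q\in\G_n:\overline Q\subset\Om\}$. Denoting by $x_Q$ the center of $Q$, we define
$$
m_n:=\sum_{Q\in\G_n'}d_Q\,\delta_{x_Q}.
$$
Every real number $c$ satisfies $|c|\le c^2+\dist(c,\Z)$. Hence
$$
|d_Q|\le|c_n(Q)|+e_n(Q)\le c_n(Q)^2+2e_n(Q),
$$
and the bound on $|m_n|(\Om)$ follows from \eqref{good}.

Let now $\psi\in C_c^{0,1}(\Om)$ with $|\psi|\le1$ and $\Lip\psi\le\e_n^{-\sigma}$. The oscillation of $\psi$ on each square of $\G_n$ is at most $2\e_n^{a-\sigma}$, and $\psi$ has a zero in the closure of each square of $\G_n\setminus\G_n'$. Therefore
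$$
|\langle\mu_n-m_n,\psi\rangle|\le2\e_n^{a-\sigma}|\mu_n|(\Om)+\sum_{Q\in\G_n'}|\mu_n(Q)-d_Q|\le C\e_n^{a-\sigma}L_n+\frac C{L_n}\to0 .\qedhere
$$
\end{proof}

It remains to understand a bounded number of charges. We call a sequence $m_n\in X(\Om)$ \emph{regular} if, for large $n$, it has the form $m_n=\sum_{i=1}^Mz_i\delta_{x_{i,n}}$, with $x_{i,n}\in\Om$ and with $M$ and $z_i\in\{\pm1\}$ independent of $n$, and if the limits
$$
x_i:=\lim_n x_{i,n}\in\overline\Om,\qquad a_{ij}:=\lim_n\frac{\log|x_{i,n}-x_{j,n}|}{\log\e_n}\in[0,+\infty]
$$
exist. Points may coincide, in which case the quotient is $+\infty$. Every sequence in $X(\Om)$ with bounded mass has a regular subsequence.

The triangle inequality gives $a_{ik}\ge\min\{a_{ij},a_{jk}\}$. So, for $s\in[0,1)$, the condition $a_{ij}>s$ defines an equivalence relation on the indices, whose classes we call \emph{$s$-clusters}. All the points of a cluster $P$ have the same limit $x_P$. With $z_P:=\sum_{i\in P}z_i$, we set
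\begin{equation}\label{limit}
\mu:=\sum_{i:\,x_i\in\Om}z_i\delta_{x_i},\qquad \nu^s:=\sum_{\substack{P\ s\text{-cluster}\\ x_P\in\Om}}|z_P|\,\delta_{x_P}.
\end{equation}

\begin{lemma}\label{lem:cluster}
If $m_n$ is regular, then \eqref{limit} defines a profile over $\mu$ with finitely many jumps, and $m_n\to(\mu,\nu)$.
\end{lemma}
\begin{proof}
As $s$ increases, clusters can only split, and they do so at the values $a_{ij}$. Thus $\nu$ is a right-continuous step function, nondecreasing by the triangle inequality. For $x\in\Om$,
$$
\nu^s(\{x\})-|\mu|(\{x\})=\sum_{x_P=x}|z_P|-\Big|\sum_{x_P=x}z_P\Big|
$$
is a nonnegative even integer. So $\nu$ is a profile over $\mu$. Property (1) is immediate from $x_{i,n}\to x_i$, since test functions vanish on $\partial\Om$.

To prove (2), assume that $\nu$ does not jump at $s\in(0,1)$, and let $\eta:=\e_n^s$. Choose an index in each $s$-cluster $P$ and call $x_{P,n}$ the corresponding point. The other points of $P$ lie within $o(\eta)$ of $x_{P,n}$, whence
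$$
m_n^s-\sum_Pz_P\,\rho_\eta(\cdot-x_{P,n})\to0\qquad\text{in }L^1(\R^2).
$$
The terms with $x_P\in\partial\Om$ eventually vanish on each compact subset of $\Om$. Any two of the other terms have disjoint supports for large $n$, unless their indices satisfy $a_{ij}=s$. In that case the two clusters come from a single cluster that splits at $s$. As $\nu$ does not jump, equality holds in the triangle inequality for this splitting, so the two charges cannot have opposite signs. There is thus no cancellation in the sum, and $|m_n^s|$ has the same weak star limit as $\sum_P|z_P|\rho_\eta(\cdot-x_{P,n})$. This limit is $\nu^s$.
\end{proof}

\begin{theorem}\label{thm:abs}
Let $(\mu_n,h_n,g_n)$ be admissible.
\begin{itemize}
\item[(i)] There are $\mu\in X(\Om)$ and a profile $\nu$ over $\mu$ such that $\mu_n\to(\mu,\nu)$ along a subsequence.
\item[(ii)] If $\nu$ is a profile and $|\mu_n^s|\weakstar\nu^s$ for all $s\in(0,1)\setminus S$, then
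$\displaystyle\liminf_{n\to\infty}\frac{\|h_n\|_{L^2}^2}{2L_n}\ge I(\nu)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $\sigma_k:=k/(k+1)$. For each $k\ge1$, Proposition \ref{prop:grid} gives a sequence $m_{n,k}\in X(\Om)$, with mass bounded in $n$, such that $\|\mu_n-m_{n,k}\|_{\e_n^{\sigma_k}}\to0$. Along a diagonal subsequence all these sequences are regular. By Lemmas \ref{lem:cluster} and \ref{lem:transfer}, $m_{n,k}\to(\mu,\nu_k)$, where $\mu$ is the flat limit of $\mu_n$ and so does not depend on $k$. By the same lemmas, for $s\in(0,\sigma_k)$ we have $\mu_n^s\weakstar\mu$, and also $|\mu_n^s|\weakstar\nu_k^s$ unless $\nu_k$ jumps at $s$.

It follows that $\nu_k$ and $\nu_{k+1}$ agree on $[0,\sigma_k)$ outside a finite set, hence on all of $[0,\sigma_k)$ by right continuity. Define $\nu^s:=\nu_k^s$ for $s<\sigma_k$. The jumps of $\nu$ can accumulate only at $1$. Let $S$ consist of $0$ and of these jumps, with $1$ added if they are finitely many. Then $\nu$ is a profile over $\mu$ and $\mu_n\to(\mu,\nu)$.

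(ii) Let $s_{k-1}<\sigma<a_k<b_k<s_k$, and take $m_n$ from Proposition \ref{prop:grid} with $(a,b)=(a_k,b_k)$. By Lemma \ref{lem:transfer}, $|m_n^\sigma|\weakstar\nu^\sigma=\nu^{s_{k-1}}$. Since mollification does not increase the mass,
$$
(b_k-a_k)\,\nu^{s_{k-1}}(\Om)\le(b_k-a_k)\liminf_n|m_n|(\Om)\le\liminf_n\int_{a_k}^{b_k}A_n(t)\ud t .
$$
Sum over finitely many $k$ and use \eqref{An}. Then let $a_k\to s_{k-1}$ and $b_k\to s_k$, and finally let the number of terms increase.
\end{proof}

\section{$\Gamma$-convergence of the core radius approach}
We first apply Theorem \ref{thm:abs} to the energy \eqref{cra}.

\begin{theorem}[{\cite[Theorem 3.1]{DP}}]\label{thm:cra}
The functionals $\E_{\e_n}$ have the following properties.
\begin{itemize}
\item[] \textbf{(Compactness)} If $\mu_n\in X_{\e_n}(\Om)$ and $\E_{\e_n}(\mu_n)\le C|\log\e_n|$, then there are $\mu\in X(\Om)$ and a profile $\nu$ over $\mu$ such that $\mu_n\to(\mu,\nu)$ along a subsequence (the same for all $s$).
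\item[] \textbf{($\Gamma$-liminf inequality)} If $\mu_n\in X_{\e_n}(\Om)$, $\nu$ is a profile, and $|\mu_n^s|\weakstar\nu^s$ for all $s\in(0,1)\setminus S$, then
$$
\liminf_{n\to\infty}\frac{\E_{\e_n}(\mu_n)}{|\log\e_n|}\ge I(\nu).
$$
\item[] \textbf{($\Gamma$-limsup inequality)} For every $\mu\in X(\Om)$ and every profile $\nu$ over $\mu$ with $I(\nu)<+\infty$, there are $\mu_n\in X_{\e_n}(\Om)$ such that $\mu_n\to(\mu,\nu)$ and
$$
\lim_{n\to\infty}\frac{\E_{\e_n}(\mu_n)}{|\log\e_n|}=I(\nu).
$$
\end{itemize}
\end{theorem}
\begin{proof}
We verify quantization, and then construct a recovery sequence that will serve for both models.

\step{Step 1: Compactness and $\Gamma$-liminf inequality.}
Let $\mu=\sum_iz_i\delta_{x_i}\in X_\e(\Om)$, with distinct $x_i$ and $z_i\neq0$, and let $v$ be a minimizer in \eqref{cra}. Define $h:=j(v)$ in $\Om_\e(\mu)$, $h:=0$ in the cores, and
$$
g:=\e^{-2}\sum_i\mathbf 1_{B_{2\e}(x_i)} .
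$$
Then $\frac12\|h\|_{L^2}^2=\E_\e(\mu)$ and $\|g\|_{L^1}\le4\pi|\mu|(\Om)$. For almost every $t\in(\e,2\e)$ the map $v$ has degree $z_i$ on $\partial B_t(x_i)$, so the Cauchy-Schwarz inequality gives $\frac12\int_{\partial B_t(x_i)}|\nabla v|^2\ge\pi z_i^2/t$. The balls $B_{2\e}(x_i)$ are disjoint and lie in $\Om$. Integrating in $t$ and summing over $i$, we obtain $(\pi\log2)\,|\mu|(\Om)\le\E_\e(\mu)$.

Consider a square $Q$ of side at least $\e$ with $\overline Q\subset\Om$. If $\partial Q$ meets the core $\overline B_\e(x_i)$, then its part in $B_{2\e}(x_i)$ has length at least $\e$, and $e(Q)\ge1$. Otherwise, for almost every such $Q$, we have $c_h(Q)=\deg(v,\partial Q)=\mu(Q)\in\Z$, and \eqref{quant} holds. So $(\mu,h,g)$ is $\e$-quantized.

A sequence with $\E_{\e_n}(\mu_n)\le CL_n$ therefore gives rise to an admissible sequence, and compactness follows from Theorem \ref{thm:abs}(i). For the $\Gamma$-liminf inequality we may assume that the lower limit is finite. We pass to a subsequence that attains it and apply Theorem \ref{thm:abs}(ii).

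\step{Step 2: Finitely many dipoles.}
Let $\nu$ be a profile over $\mu$ with $I(\nu)<+\infty$. Allowing repeated points $b_l\in\Om$, write
$$
\mu=\sum_{l=1}^Nz_l\delta_{b_l},\qquad|\mu|=\sum_{l=1}^N\delta_{b_l},\qquad\xi^s_{\rm def}=\sum_{l>N,\ t_l\le s}\delta_{b_l}.
$$
Here $z_l=\pm1$, and $\{t_l\}_{l>N}$ is a nondecreasing sequence in $[0,1)$ which either is finite or tends to $1$. All sums in $l$ run over the existing indices only. With this notation,
$$
I(\nu)=\pi N+2\pi\sum_{l>N}(1-t_l).
$$
Put $p_{l,n}:=b_l+(l/L_n,0)$ and, for $l>N$, $q_{l,n}:=p_{l,n}+(0,\e_n^{t_l}/L_n)$. For an integer $K>N$ define
$$
\mu_{n,K}:=\sum_{l\le N}z_l\delta_{p_{l,n}}+\sum_{N<l\le K}(\delta_{p_{l,n}}-\delta_{q_{l,n}}).
$$
Fix $K$. For large $n$ we have $\mu_{n,K}\in X_{\e_n}(\Om)$, and points with different labels $l$ are at distance at least $1/L_n$. The sequence is thus regular, with $a_{ij}=t_l$ for the two points of the $l$-th dipole and $a_{ij}=0$ for all other pairs of distinct points. By Lemma \ref{lem:cluster},
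\begin{equation}\label{convK}
\mu_{n,K}\to(\mu,\nu_K),\qquad\text{where }\ \nu_K^s:=|\mu|+2\sum_{N<l\le K,\ t_l\le s}\delta_{b_l}.
\end{equation}

To estimate the energy, write $\e=\e_n$ and $\mu_{n,K}=\sum_{i=1}^M\zeta_i\delta_{x_i}$ with $\zeta_i=\pm1$. In complex notation, let $w_{1}(x):=x/\max\{|x|,\e\}$ and $w_{-1}:=\overline{w_{1}}$, and set
$$
u_{n,K}(x):=\prod_iw_{\zeta_i}(x-x_i),\qquad\Phi(x):=\sum_i\zeta_i\log\max\{|x-x_i|,\e\}.
$$
Outside the cores, $u_{n,K}$ belongs to $\AS_\e(\mu_{n,K})$ and $|\nabla u_{n,K}|=|\nabla\Phi|$. In the cores, $|u_{n,K}|\le1$ and $|\nabla u_{n,K}|\le2M/\e$, so their contribution to $GL_\e$ is at most a constant $C_K$.

Let $B$ be a fixed ball containing $\overline\Om$. The measure $\Delta\Phi$ is the sum of the uniform measures of mass $2\pi\zeta_i$ on the circles $\partial B_\e(x_i)$. The mean of $\Phi$ on the $i$-th circle is $\zeta_i\log\e+\sum_{j\ne i}\zeta_j\log|x_i-x_j|$. Integrating by parts in $B$, with a boundary term bounded by $C_K$, we find
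$$
GL_{\e}(u_{n,K})\le\frac12\int_B|\nabla\Phi|^2\ud x+C_K\le\pi ML_n-\pi\sum_{i\ne j}\zeta_i\zeta_j\log|x_i-x_j|+C_K .
$$
The $l$-th dipole contributes $-2\pi t_lL_n+o(L_n)$ to the right-hand side through the double sum, and every other pair contributes $o(L_n)$. Therefore
\begin{equation}\label{enK}
\limsup_{n\to\infty}\frac{GL_{\e_n}(u_{n,K})}{L_n}\le\pi N+2\pi\sum_{N<l\le K}(1-t_l)\le I(\nu).
\end{equation}

\step{Step 3: $\Gamma$-limsup inequality.}
By \eqref{enK} we can let $K_n\to\infty$ so slowly that $K_n/L_n\to0$ and that, for large $n$, $\mu_n:=\mu_{n,K_n}\in X_{\e_n}(\Om)$ and $u_n:=u_{n,K_n}$ satisfy
\begin{equation}\label{rec}
\E_{\e_n}(\mu_n)\le GL_{\e_n}(u_n)\le\big(I(\nu)+o(1)\big)L_n .
\end{equation}
For the finitely many remaining $n$ take $\mu_n=0$ and $u_n\equiv1$.

Given $\sigma\in(0,1)$, fix $K>N$ such that $t_l>\sigma$ for all $l>K$. Then $\nu_K^s=\nu^s$ for $s\le\sigma$. For large $n$, the measure $\mu_n-\mu_{n,K}$ consists of at most $K_n$ dipoles, each shorter than $\e_n^\sigma/L_n$. Hence
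$$
\|\mu_n-\mu_{n,K}\|_{\e_n^\sigma}\le K_n/L_n\to0 .
$$
Since $\sigma$ is arbitrary, \eqref{convK} and Lemma \ref{lem:transfer} show that $\mu_n\to(\mu,\nu)$. The convergence of the energies follows from \eqref{rec} and the $\Gamma$-liminf inequality.
\end{proof}

\section{$\Gamma$-convergence of $GL_\e$}
For the functional \eqref{GL} the vorticity is $\frac1\pi Ju$. We write $J^su_n:=Ju_n*\rho_{\e_n^s}$. Thus $\frac1\pi Ju_n\to(\mu,\nu)$ means that $Ju_n\flacon\pi\mu$, that $J^su_n\weakstar\pi\mu$ for all $s\in(0,1)$, and that $|J^su_n|\weakstar\pi\nu^s$ whenever $\nu$ does not jump at $s\in(0,1)$.

\begin{theorem}[{\cite[Theorem 4.1]{DP}}]\label{thm:GL}
The functionals $GL_{\e_n}$ have the following properties.
\begin{itemize}
\item[] \textbf{(Compactness)} If $u_n\in H^1(\Om;\R^2)$ and $GL_{\e_n}(u_n)\le C|\log\e_n|$, then there are $\mu\in X(\Om)$ and a profile $\nu$ over $\mu$ such that $\frac1\pi Ju_n\to(\mu,\nu)$ along a subsequence (the same for all $s$).
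\item[] \textbf{($\Gamma$-liminf inequality)} If $u_n\in H^1(\Om;\R^2)$, $\nu$ is a profile, and $|J^su_n|\weakstar\pi\nu^s$ for all $s\in(0,1)\setminus S$, then
$$
\liminf_{n\to\infty}\frac{GL_{\e_n}(u_n)}{|\log\e_n|}\ge I(\nu).
$$
\item[] \textbf{($\Gamma$-limsup inequality)} For every $\mu\in X(\Om)$ and every profile $\nu$ over $\mu$ with $I(\nu)<+\infty$, there are $u_n\in H^1(\Om;\R^2)$ such that $\frac1\pi Ju_n\to(\mu,\nu)$ and
$$
\lim_{n\to\infty}\frac{GL_{\e_n}(u_n)}{|\log\e_n|}=I(\nu).
$$
\end{itemize}
\end{theorem}
\begin{proof}
Only the verification of \eqref{quant} requires a new argument.

\step{Step 1: Compactness and $\Gamma$-liminf inequality.}
Given $u\in H^1(\Om;\R^2)$, let $\phi:=\min\{||u|-1|,1\}$ and
$$
\mu:=\frac1\pi Ju,\qquad h:=\frac{j(u)}{|u|}\quad(h:=0\text{ where }u=0),\qquad g:=8\Big(|\nabla u|^2+\frac{\phi^2}{\e^2}\Big).
$$
The assumptions on $W$ give $W(|u|)\ge c\,\phi^2$ for some $c>0$. Hence
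\begin{equation}\label{GLbound}
\frac12\|h\|_{L^2}^2\le GL_\e(u),\qquad|\mu|(\Om)+\|g\|_{L^1}\le C\,GL_\e(u).
\end{equation}
Let $Q$ be a square of side $r\ge\e$ such that $\overline Q\subset\Om$ and $e(Q)<1$. Neglecting a null set of translates, we assume that $u\in H^1(\partial Q)$ and that \eqref{stokes} holds. By the definition of $g$ and Young's inequality,
$$
\int_{\partial Q}\phi^2\ud\Huno\le\frac{\e\,e(Q)}8,\qquad2\int_{\partial Q}\phi\,|\nabla u|\ud\Huno\le\frac{e(Q)}8 .
$$
The maximum of $\phi^2$ on $\partial Q$ is at most its mean plus its variation, so
$$
\max_{\partial Q}\phi^2\le\frac1{4r}\int_{\partial Q}\phi^2\ud\Huno+2\int_{\partial Q}\phi\,|\nabla u|\ud\Huno\le\frac{e(Q)}4<\frac14 .
$$
On $\partial Q$ we thus have $\frac12<|u|<\frac32$ and, locally, $u=|u|e^{i\vartheta}$ with $|\vartheta'|\le2|\nabla u|$. Let $d_Q:=\deg(u,\partial Q)$. Then
$$
2\pi d_Q=\int_{\partial Q}\vartheta'\ud\Huno,\qquad2\pi c_h(Q)=\int_{\partial Q}|u|\,\vartheta'\ud\Huno,\qquad2\pi\mu(Q)=\int_{\partial Q}|u|^2\vartheta'\ud\Huno .
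$$
Since $||u|^2-1|+||u|-1|\le\frac72\phi$ on $\partial Q$, we obtain
$$
|\mu(Q)-d_Q|+|c_h(Q)-d_Q|\le\frac7{2\pi}\int_{\partial Q}\phi\,|\nabla u|\ud\Huno\le e(Q).
$$
So $(\mu,h,g)$ is $\e$-quantized. By \eqref{GLbound}, a sequence with $GL_{\e_n}(u_n)\le CL_n$ gives rise to an admissible sequence. Compactness and the $\Gamma$-liminf inequality follow from Theorem \ref{thm:abs}, as in Step 1 of the proof of Theorem \ref{thm:cra}.

\step{Step 2: $\Gamma$-limsup inequality.}
Take $\mu_n=\sum_i\zeta_i\delta_{x_i}$ and $u_n$ as in \eqref{rec}. Outside the cores, $|u_n|=1$ and $Ju_n=0$. By Stokes' theorem, the integral of $Ju_n$ over $B_{\e_n}(x_i)$ is $\pi\zeta_i$. Hence, for every $\sigma\in(0,1)$,
$$
\|Ju_n-\pi\mu_n\|_{\e_n^\sigma}\le\e_n^{1-\sigma}\int_\Om|Ju_n|\ud x\le C\e_n^{1-\sigma}L_n\to0 .
$$
As $\mu_n\to(\mu,\nu)$, Lemma \ref{lem:transfer} gives $\frac1\pi Ju_n\to(\mu,\nu)$. Finally, \eqref{rec} and the $\Gamma$-liminf inequality show that $GL_{\e_n}(u_n)/L_n\to I(\nu)$.
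\end{proof}

\end{document}
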